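\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\tcbset{colframe=black,colback=white,boxrule=0.5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title{Simpler Sensitivity Oracles for Matroid Packing,\\ Matroid Covering, and Maximum Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choudhary, Kumar, and Saggi recently constructed sensitivity oracles for packing and covering in linear matroids under any number $f$ of updates. From these they derived oracles for exact $(s,t)$-max-flow, nearest min-cut, and min-cost max-flow in directed graphs. We give short proofs of these theorems, with the same preprocessing time and space and with faster queries. The query time for $k$-packing falls from $O((fk^2)^\omega)$ to $O(f^2k^2+f^\omega)$, and that for max-flow from $\Ot(f^{3\omega})$ to $\Ot(f^4)$.

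The main simplification comes from letting a query use weights outside the range fixed at preprocessing. A failed edge can then be treated as an expensive edge, and the new flow value is read from a single determinant of dimension $O(f)$. No threshold tests, auxiliary terminals, or binary search are needed. All oracles are Monte Carlo.
\end{abstract}

\section{Introduction}

A network that has been analysed once should not need a fresh analysis whenever a few links fail or a few new ones appear. A \emph{sensitivity oracle} meets this demand: it preprocesses an instance, and then answers questions about any instance that is at most $f$ updates away. For flows and matroids, the state of the art is as follows.
\begin{itemize}
\item Baswana, Bhanja, and Pandey~\cite{BBP22} maintain the $(s,t)$-min-cut value under two failures in $O(n^2)$ space, and asked about larger $f$. Ahi et al.~\cite{ACP26} allow any $f$, with bounds exponential in the flow value.
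\item Choudhary, Kumar, and Saggi~\cite{CKS26}, henceforth CKS, gave oracles for matroid packing and covering for every $f$. They used the packing oracle to settle the question of~\cite{BBP22}, with $\Ot((fn)^2)$ space and $\Ot(f^{3\omega})$ query time.
\end{itemize}
The route of CKS from matroids to max-flow has several stages. A flow threshold is turned into a packing problem, using two dummy terminals and the Davies--McDiarmid theorem. A separate analysis of parallel elements makes this an all-pairs bounded-flow oracle. That oracle then tests whether a stored flow can be rerouted, and a binary search over such tests finds the answer.

\begin{tcolorbox}
\emph{Can the updated flow value be read directly from one small determinant?}
\end{tcolorbox}

We show that it can, and we shorten the proofs of the matroid oracles along the way.

\subsection{Our Contributions}

We reprove the packing and covering theorems of CKS~\cite[Theorems 3.5 and 3.10]{CKS26} and their fixed-pair flow theorem~\cite[Theorem 4.5]{CKS26}. Table~\ref{tab:main} lists the bounds. In every row, preprocessing time and space match theirs and the query time is at most theirs.

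\begin{table}[ht]
\centering
\resizebox{\linewidth}{!}{%
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llllll@{}}
\toprule
\textbf{Problem} & \textbf{Ref} & \textbf{Preprocessing} & \textbf{Space} & \textbf{Query in \cite{CKS26}} & \textbf{Query here}\\
\midrule
$k$-Packing (decision) & Thm~\ref{thm:pack} & $O(k^2m+N^\omega)$ & $O(km+N^2)$ & $O((fk^2)^\omega)$ & $O(f^2k^2+f^\omega)$\\
$k$-Packing (weighted) & Thm~\ref{thm:pack} & $\Ot(k^2m+WN^3)$ & $O(km+WN^3)$ & $\Ot(WN(fk^2)^\omega)$ & $\Ot(WN(f^2k^2+f^\omega))$\\
$k$-Covering & Thm~\ref{thm:cover} & $O(N^\omega)$ & $O(N^2)$ & $O((fk)^\omega)$ & $O(f^2k^2+f^\omega)$\\
\midrule
$(s,t)$-Max-flow & Thm~\ref{thm:flow} & $O((fn)^\omega)$ & $O((fn)^2)$ & $\Ot(f^{3\omega})$ & $\Ot(f^4)$\\
Nearest min-cut & Thm~\ref{thm:flow} & $O((fn)^\omega)$ & $O((fn)^2)$ & $\Ot(f^{3\omega}n)$ & $\Ot(f^4n)$\\
Min-cost max-flow & Thm~\ref{thm:flow} & $\Ot(W(fn)^3)$ & $O(W(fn)^3)$ & $\Ot(Wnf^{3\omega+1})$ & $\Ot(Wnf^5)$\\
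\bottomrule
\end{tabular}}
\caption{The matroids have rank $r$ and $m$ elements, $N=kr$, and weights lie in $[-W,W]$ with $W\ge1$. Space is in words; the bounds in~\cite{CKS26} carry a further logarithmic factor, the bit length of a field element.}
\label{tab:main}
\end{table}

Matroid parity and all-pairs bounded flow follow in a few more lines (Remarks~\ref{rem:parity} and~\ref{rem:allpairs}). We do not revisit the other applications in~\cite{CKS26}, their subset sensitivity model, or their lower bounds.

\subsection{Technical Overview}

\paragraph{Packing.}
We use essentially the matrix of CKS, a sum of one random rank-one term per element. We only need its determinant, so one expansion replaces their separate treatments of matroid union and matroid intersection. An update stays a rank-one term instead of being split into $k^2$ entries, so a query evaluates a determinant of dimension $O(f)$. If the initial matrix is singular, we add ones at a few positions found by Gaussian elimination. A query removes them like any other update, which makes the random dense padding of CKS unnecessary.

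\paragraph{Prices instead of gadgets.}
The stored matrix does not depend on the weights that a query introduces. These weights may therefore be large, and may be nonzero even when the stored instance is unweighted. So we do not remove a failed edge and then repair the flow. We charge $2$ for using the edge, and pay a reward of $1$ per unit of flow. The updated max-flow value becomes the optimum of a single min-cost circulation problem in the old residual graph. Multiplying both prices by $nW+1$ gives min-cost max-flow by the same argument.

\paragraph{Circulations are packings.}
Every negative cycle of this problem contains one of the $O(f)$ edges touched by the query. Hence some optimal circulation visits each vertex at most $k=O(f)$ times. Padded with loops, it is a $k$-regular subgraph, and that is exactly a $k$-packing.

\subsection{Related Works}

\noindent\emph{Algebraic ingredients.}
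Updating a determinant through a stored inverse is the method of Sankowski~\cite{San04} and of van den Brand and Saranurak~\cite{BS19}; Assadi et al.~\cite{AKLT15} use related compressions for matchings and cuts. The random representation of a matroid union is due to Narayanan, Saran, and Vazirani~\cite{NSV94}. The use of Cauchy--Binet for matroid intersection is classical; see~\cite{Har09}. Matrices of dimension $kn$ for degree-constrained subgraphs and bounded flows appear in~\cite{GS21,AJ23}.

\medskip
\noindent\emph{The closest work.}
From CKS we take the packing matrix, the idea of padding a singular matrix, the random columns for covering, and the passage to a residual graph with $k=O(f)$. Our return edges play the part of their buffer edges. CKS also use rank-one updates in their subset model, and they discard cycles in their treatment of $\alpha$-factors much as we do in Lemma~\ref{lem:circ}. Lee and Fan~\cite{LF26} use a circulation variant of the CKS encoding, with padding loops and a rank-one term per edge, to test constant flow thresholds. Return edges and large penalties are textbook devices~\cite{AMO93}. What we add is that these penalties can be introduced at query time without changing the stored data, which removes the intermediate reductions.

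\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the standard tools. Section~\ref{sec:matroid} treats packing and covering, and Section~\ref{sec:flow} treats flows and cuts. No result of~\cite{CKS26} is used.

\section{Preliminaries}
\label{sec:prelim}

The input graph $G$ is directed, with $n$ vertices, $m=O(n^2)$ unit-capacity edges, and integer costs $c(e)\in[-W,W]$. Parallel edges and negative cycles are allowed. An update set $U=(I,F)$ inserts new edges $I$ with costs in $[-W,W]$ and deletes edges $F$, where $|I|+|F|\le f$. The result is $G+U$, and $G+I$ is the graph with only the insertions applied.

Fix distinct vertices $s,t$. A \emph{flow} is an edge set $g$ whose in-degree and out-degree agree at every vertex other than $s$ and $t$. Its value $\val(g)$, possibly negative, is its net out-degree at $s$. A \emph{circulation} is a flow of value zero. A flow splits into edge-disjoint simple cycles and simple paths between $s$ and $t$, and a circulation splits into simple cycles. The \emph{nearest min-cut} is the $(s,t)$-min-cut whose source side is the intersection of the source sides of all of them.

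The \emph{residual graph} $G_h$ reverses the edges of a flow $h$ and negates their costs. Edge sets $Z$ of $G_h$ correspond bijectively to edge sets $g=h\triangle Z$ of $G$. The cost and net out-degrees of $Z$ are those of $g$ minus those of $h$. A flow that is not maximum has a simple augmenting path, and the residual graph of a min-cost max-flow has no negative cycle~\cite{AMO93}. A min-cost max-flow can be found in $m^{1+o(1)}\log(W+2)$ time with high probability~\cite{CKL22}.

\paragraph{Algebraic Primitives}
Let $\omega\in(2,3]$ be a constant such that $N\times N$ matrices can be multiplied in $O(N^\omega)$ time. As in~\cite{CKS26}, the finite field $\F$ has size a sufficiently large polynomial in the matrix dimension, its elements fit in a word, and arithmetic takes constant time. Success probabilities refer to a query chosen independently of the oracle's random bits. We write $\one_i$ for the $i$-th unit vector.

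Matrix entries are Laurent polynomials in $Y$ over $\F$, and \emph{degree at most $d$} means that all exponents lie in $[-d,d]$. Let $\ord P$ be the least exponent occurring in $P\neq0$. For a square matrix $L$, let $L(1)$ be its value at $Y=1$, and define
\[
\nu(L):=\begin{cases}\ord\det L&\text{if $L(1)$ is nonsingular,}\\ \infty&\text{otherwise.}\end{cases}
\]
We use the following deterministic algorithms. In (b), multiplying by $Y^d$ gives the polynomial matrices treated in the references.

\begin{lemma}\label{lem:tools}
Let $L$ be an $N\times N$ matrix of degree at most $d$.
\begin{enumerate}
\item[(a)] If $d=0$, then a largest nonsingular submatrix, the determinant, and the inverse (if it exists) can be computed in $O(N^\omega)$ time~\cite{IMH82}.
\item[(b)] If $d\ge1$ and $\det L\ne0$, then $\det L$ can be computed in $\Ot(dN^\omega)$ time~\cite{LNZ17}, and $\adj L=\det(L)L^{-1}$ in $\Ot(dN^3)$ time~\cite{ZLS15}.
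\end{enumerate}
\end{lemma}

We also need the matrix determinant lemma and the Cauchy--Binet formula. For $N\times\ell$ matrices $A,B$, a diagonal matrix $X$, and an invertible matrix $K$, they state that
\begin{align}
\det(K+AXB^T)&=\det K\cdot\det(I_\ell+XB^TK^{-1}A),\label{eq:mdl}\\
\det(AXB^T)&=\sum_{|S|=N}\det A_S\,\det B_S\prod_{e\in S}X_{ee},\label{eq:cb}
\end{align}
where $A_S$ consists of the columns indexed by $S$. Finally, by the Schwartz--Zippel lemma, a nonzero polynomial of total degree $j$ vanishes at a uniformly random point with probability at most $j/|\F|$.

\paragraph{Matroid Terminology}
A \emph{linear matroid} on a set $E$ assigns a vector $a_e\in\F^r$ to each element. A set is \emph{independent} if its vectors are, and a \emph{basis} is an independent set of size $r$. The dimension $r$ stays fixed under updates. A vector is \emph{sparse} if it has $O(1)$ nonzero entries, and a matroid is sparse if all its vectors are. Given matroids $M_1,M_2$ on $E$, a \emph{$k$-packing} is a set $S\subseteq E$ that splits into $k$ bases of $M_1$ and also, possibly in another way, into $k$ bases of $M_2$. A matroid is \emph{$k$-coverable} if $E$ splits into $k$ independent sets. An \emph{update} inserts or deletes an element with sparse vectors, changes one entry of a vector, or changes one weight.

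\section{Matroid Packing and Matroid Covering}
\label{sec:matroid}

\subsection{Sensitivity Oracle for the Determinant}

All our oracles rest on the next lemma. Its preprocessing depends on $d$ but not on $D$.

\begin{lemma}\label{lem:det}
Let $L$ be an $N\times N$ matrix of degree at most $d$. There is a deterministic oracle that returns $\nu(L+AXB^T)$, given $A,B\in\F^{N\times\ell}$ with at most $z$ nonzero entries each and a diagonal matrix $X$ with entries of the form $\pm Y^w$, $|w|\le D$.

Preprocessing time and space are $O(N^\omega)$ and $O(N^2)$ if $d=0$, and $\Ot(dN^3)$ and $O(dN^3)$ if $d\geq1$. A query takes $\Ot((1+dN+D)(z^2+\ell^\omega))$ time, and $O(z^2+\ell^\omega)$ time if $d=D=0$.
\end{lemma}

\begin{proof}
\emph{Preprocessing.} Find a largest nonsingular submatrix of $L(1)$, say of dimension $N-\delta$. Pair the other $\delta$ rows with the other $\delta$ columns, and obtain $K$ from $L$ by adding $1$ at these $\delta$ positions. The Schur complement of the submatrix is zero in $L(1)$, so it is a permutation matrix in $K(1)$. Hence $K(1)$ is nonsingular. Store the $\delta$ positions, $\Delta:=\det K$, and $\adj K$. The last two have degree at most $dN$, and Lemma~\ref{lem:tools} gives the stated bounds.

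\emph{Query.} Let $L':=L+AXB^T$. If $\delta>\ell$, then $L'(1)$ has rank at most $N-\delta+\ell<N$, and we return $\infty$. Otherwise, append $\delta$ unit columns to $A$ and to $B$, and $\delta$ entries $-1$ to $X$, so as to cancel the added ones. Now $L'=K+AXB^T$ with $\ell':=\ell+\delta\le2\ell$ columns, and \eqref{eq:mdl} gives
\[
\det L'=\Delta^{1-\ell'}\det C,\qquad\text{where } C:=\Delta I_{\ell'}+XB^T(\adj K)A .
\]
Since $\Delta(1)\ne0$, we have $\nu(L')=\nu(C)-(\ell'-1)\ord\Delta$. Forming $C$ uses one stored entry for each pair of a nonzero of $A$ and a nonzero of $B$, so at most $(z+\ell)^2$ entries. The matrix $C$ has dimension $\ell'$ and degree at most $dN+D$. We test $C(1)$ for singularity, and if it is nonsingular we compute $\det C$, both by Lemma~\ref{lem:tools}.
\end{proof}

\subsection{Sensitivity Oracle for Matroid Packing}

Let $M_1,M_2$ be given by vectors $a_e,b_e\in\F^r$, let $\wt$ be an integer weight function, and put $N:=kr$. For each element draw $p_e,q_e\in\F^k$ independently and uniformly, and define the $N\times N$ matrix
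\[
L:=\sum_{e\in E}Y^{\wt(e)}\,(p_e\otimes a_e)(q_e\otimes b_e)^T .
\]
Here $p_e\otimes a_e=\sum_{i=1}^k p_{e,i}\,(\one_i\otimes a_e)$, and $\one_i\otimes a_e$ holds $a_e$ in the $i$-th of $k$ blocks and zeros elsewhere. Different blocks have disjoint supports. So, for any set $S$ and any map $\pi:S\to[k]$,
\begin{equation}\label{eq:blocks}
(\one_{\pi(e)}\otimes a_e)_{e\in S}\text{ is independent}\iff\text{every class $\pi^{-1}(i)$ is independent in $M_1$.}
\end{equation}

\begin{lemma}\label{lem:expand}
With probability at least $1-4N/|\F|$, the value $\nu(L)$ is the minimum weight of a $k$-packing, or $\infty$ if there is none.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cb} and expand both determinants by linearity in each column:
\[
\det L=\sum_{|S|=N}\ \sum_{\pi,\tau:S\to[k]}\det(\one_{\pi(e)}\otimes a_e)_{e\in S}\,\det(\one_{\tau(e)}\otimes b_e)_{e\in S}\;Y^{\wt(S)}\prod_{e\in S}p_{e,\pi(e)}\,q_{e,\tau(e)} .
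\]
As $|S|=kr$, \eqref{eq:blocks} shows that a term is nonzero exactly when $\pi$ splits $S$ into bases of $M_1$ and $\tau$ splits $S$ into bases of $M_2$. The monomial in $p,q$ determines $(S,\pi,\tau)$, so no terms cancel.

If there is no packing, then $\det L=0$. Otherwise, let $w$ be the minimum weight of a packing. No exponent below $w$ occurs, and both the coefficient of $Y^w$ and $\det L(1)$ are nonzero polynomials of degree $2N$ in $p,q$. Apply the Schwartz--Zippel lemma to these two.
\end{proof}

\begin{theorem}\label{thm:pack}
Let $M_1,M_2$ be sparse linear matroids of rank $r$ on $m$ elements with integer weights in $[-W,W]$. Let $k\ge1$ and $N=kr$. There is an oracle that, given $f$ updates whose new weights lie in $[-D,D]$, returns with high probability the minimum weight of a $k$-packing, or $\infty$ if there is none. Its bounds are:
\begin{center}
\renewcommand{\arraystretch}{1.25}
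\begin{tabular}{@{}llll@{}}
& \textsc{Prep.} & \textsc{Space} & \textsc{Query}\\
\midrule
$W=0$ & $O(k^2m+N^\omega)$ & $O(km+N^2)$ & $\Ot((1+D)(f^2k^2+f^\omega))$\\
$W\ge1$ & $\Ot(k^2m+WN^3)$ & $O(km+WN^3)$ & $\Ot((WN+D)(f^2k^2+f^\omega))$
\end{tabular}
\end{center}
If $W=D=0$, the query time is $O(f^2k^2+f^\omega)$. Neither $f$ nor $D$ is needed at preprocessing.
\end{theorem}

\begin{proof}
Store the input and the vectors $p_e,q_e$. Build $L$, in $O(k^2)$ time per element, and apply Lemma~\ref{lem:det} with $d=W$. For each element affected by a query, subtract its old term, if any, and add its new term, if any, with fresh random vectors. The result is distributed as the matrix $L$ of the updated instance, so Lemma~\ref{lem:expand} applies to it. The change consists of $\ell\le2f$ rank-one terms, whose vectors have $z=O(fk)$ nonzero entries in total and whose exponents are at most $\max(W,D)$ in absolute value.
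\end{proof}

The decision oracle of Table~\ref{tab:main} is the case $W=D=0$, and the weighted oracle is the case $D=W$.

\subsection{Sensitivity Oracle for Matroid Covering}

\begin{theorem}\label{thm:cover}
Let $M$ be a linear matroid of rank $r$ on at most $N=kr$ elements. There is an oracle that, given $f$ updates, decides with high probability whether the updated matroid is $k$-coverable. It has $O(N^\omega)$ preprocessing time, $O(N^2)$ space, and $O(f^2k^2+f^\omega)$ query time.
\end{theorem}

\begin{proof}
Place the elements in distinct slots among $1,\dots,N$. Let column $j$ of a matrix $P$ be $p_e\otimes a_e$ if slot $j$ holds $e$, and zero if it is empty. Let $J$ be the diagonal $0/1$ matrix marking the empty slots, and let $R\in\F^{N\times N}$ be uniformly random. Put
\[
L:=\begin{pmatrix}P&R\\ J&I_N\end{pmatrix},\qquad\text{so that}\qquad\det L=\det(P-RJ).
\]
The matrix $P-RJ$ has the column $p_e\otimes a_e$ for each element, and a free random column in each empty slot. Expand its determinant by linearity as before. The coefficient of $\prod_e p_{e,\pi(e)}$ is a nonzero polynomial in $R$ exactly when the vectors $\one_{\pi(e)}\otimes a_e$ extend to a basis of $\F^N$, that is, when they are independent. By \eqref{eq:blocks}, $\det L$ is a nonzero polynomial, of degree $N$ in $p$ and $R$, exactly when $M$ is $k$-coverable. By Schwartz--Zippel, it suffices to test whether $L$ is nonsingular.

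Apply Lemma~\ref{lem:det} to $L$ with $d=D=0$. If a query leaves more than $N$ elements, the answer is no. Otherwise, perform the deletions first, and put inserted elements into empty slots with fresh vectors $p_e$. This changes $O(fk)$ entries in at most $f$ columns of $L$, so $\ell\le f$ and $z=O(fk)$.
\end{proof}

\begin{remark}[Matroid parity]\label{rem:parity}\upshape
Suppose we seek a minimum-weight set of $r/2$ pairs $(a_e,b_e)$ that together form a basis of $\F^r$. As in~\cite[Section 6]{CKS26}, take $L=\sum_ex_eY^{\wt(e)}(a_eb_e^T-b_ea_e^T)$ with random scalars $x_e$. It is known~\cite{Lov79,CGM92} that $\det L$ is the square of $\sum_{|S|=r/2}\det(a_e,b_e)_{e\in S}\,Y^{\wt(S)}\prod_{e\in S}x_e$. As in Lemma~\ref{lem:expand}, $\nu(L)$ is then twice the optimum with high probability. Updating a pair costs $O(1)$ rank-one terms. If every vector has at most $\gamma$ nonzero entries, Lemma~\ref{lem:det} with $N=r$ answers a decision query in $O(\gamma^2f^2+f^\omega)$ time, and a weighted query in $\Ot(Wr(\gamma^2f^2+f^\omega))$ time.
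\end{remark}

\section{Max-Flows and Min-Cuts}
\label{sec:flow}

\subsection{Circulations as Packings}

Given $k$ and a directed graph $H$ on $n$ vertices, let $H^\circ$ be $H$ with $k$ zero-cost loops added at every vertex. We view $H^\circ$ as a packing instance of rank $n$, in which an edge $e=(x,y)$ has $a_e=\one_x$, $b_e=\one_y$, and weight equal to its cost.

\begin{lemma}\label{lem:circ}
Suppose some set of at most $k$ edges meets every negative cycle of $H$. Then the minimum weight of a $k$-packing of $H^\circ$ equals the minimum cost of a circulation in $H$.
\end{lemma}

\begin{proof}
A basis of the first matroid picks one edge out of each vertex, and a basis of the second picks one edge into each vertex. So a $k$-packing is an edge set in which all in-degrees and out-degrees equal $k$. Dropping the added loops leaves a circulation of the same cost.

Conversely, split a circulation into edge-disjoint simple cycles and discard those of nonnegative cost. At most $k$ cycles remain, so every vertex has equal in-degree and out-degree, at most $k$. Fill these up to $k$ with loops. This gives a $k$-packing of no greater cost.
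\end{proof}

\subsection{Sensitivity Oracles for $(s,t)$-Max-Flow and $(s,t)$-Min-Cut}

Fix an update set $U=(I,F)$. Let $\lambda'$ be the max-flow value of $G+U$, and $c'$ the least cost of a max-flow of $G+U$. Put $\Gamma:=nW+1$, which exceeds the absolute cost of any simple path or cycle. We keep the failed edges in the graph, and give each flow $g$ of $G+I$ the price
\[
\phi(g):=c(g)+2\Gamma\,|g\cap F|-\Gamma\val(g).
\]

\begin{lemma}\label{lem:price}
Every flow of $G+I$ that minimizes $\phi$ is a max-flow of $G+U$. Consequently, $\min\phi=c'-\Gamma\lambda'$.
\end{lemma}

\begin{proof}
If $g$ uses an edge of $F$, remove the simple path or cycle containing that edge in a decomposition of $g$. This changes $\phi$ by at most $nW-2\Gamma+\Gamma<0$. If $g$ avoids $F$ but is not maximum in $G+U$, augment it along a simple path in $(G+U)_g$. This changes $\phi$ by at most $nW-\Gamma<0$. On the max-flows of $G+U$ we have $\phi(g)=c(g)-\Gamma\lambda'$.
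\end{proof}

\begin{theorem}\label{thm:flow}
Let $G$ be an $n$-vertex directed graph with unit capacities, integer costs in $[-W,W]$, source $s$, and sink $t$, and let $f,W\ge1$. The following oracles exist. Each accepts any set $U$ of at most $f$ edge insertions and deletions, and is correct with high probability.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\textsc{Output for $G+U$} & \textsc{Prep.} & \textsc{Space} & \textsc{Query}\\
\midrule
Max-flow value & $O((fn)^\omega)$ & $O((fn)^2)$ & $\Ot(f^4)$\\
Nearest min-cut & $O((fn)^\omega)$ & $O((fn)^2)$ & $\Ot(f^4n)$\\
Minimum cost of a max-flow & $\Ot(W(fn)^3)$ & $O(W(fn)^3)$ & $\Ot(Wnf^5)$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Compute a min-cost max-flow $h$ of $G$, and let $\lambda$ be its value. Put $k:=3f$ and build the oracle of Theorem~\ref{thm:pack} on $(G_h)^\circ$. This instance has $N=kn$ and $m+kn$ elements, which gives the stated preprocessing time and space.\footnote{For $f>n$, add the $k$ loops at each vertex to $L$ by one product of two $k\times k$ matrices. All loops then take $O(nk^\omega)$ time.}

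Given $U=(I,F)$, raise the cost of each edge of $F$ by $2\Gamma$ and take the residual graph of $h$ in $G+I$. Add $f$ \emph{return edges} $(t,s)$ of cost $-\Gamma$ and $f$ return edges $(s,t)$ of cost $\Gamma$, and call the result $H$. It arises from $G_h$ by inserting or reweighting at most $3f=k$ edges. These edges meet every negative cycle of $H$, because $G_h$ has none. By Lemma~\ref{lem:circ}, one query with $D=W+2\Gamma$ returns the minimum cost of a circulation in $H$.

Such a circulation consists of $i$ return edges $(t,s)$, $j$ return edges $(s,t)$, and a set of residual edges that turns $h$ into a flow $g$ of $G+I$ with $\val(g)=\lambda+i-j$. Its cost is $\phi(g)-\phi(h)$. Every flow with $|\val(g)-\lambda|\le f$ arises in this way. This includes the minimizers of $\phi$, since they have value $\lambda'$ and each update changes the min-cut by at most one. By Lemma~\ref{lem:price}, the query returns
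\begin{equation}\label{eq:answer}
c'-\Gamma\lambda'-\phi(h).
\end{equation}
The term $\phi(h)=c(h)+2\Gamma|h\cap F|-\Gamma\lambda$ is computed in $O(f)$ time from stored data.

\paragraph{Max-Flow Oracle.}
Run the construction with all costs set to zero. Then $W=0$, $\Gamma=1$, $D=2$, and $c'=0$, so \eqref{eq:answer} gives $\lambda'$ in $\Ot(f^2k^2+f^\omega)=\Ot(f^4)$ time.

\paragraph{Nearest Min-Cut Oracle.}
A vertex $v\ne t$ is on the source side of every min-cut of $G+U$ exactly when inserting the edge $(v,t)$ raises the max-flow value. Build the max-flow oracle for $f+1$ updates and test each $v$.

\paragraph{Min-Cost Flow Oracle.}
Obtain $\lambda'$ from the max-flow oracle, and run the construction with the true costs. Then \eqref{eq:answer} gives $c'$. Since $D=O(nW)$, the time is $\Ot(Wkn\cdot f^4)=\Ot(Wnf^5)$.
\end{proof}

\begin{remark}[All-pairs bounded flow]\label{rem:allpairs}\upshape
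For a flow bound $k$ and a pair $(s,t)$ given with the query, preprocess $G^\circ$ instead. Let $H$ be $G+U$ with $k$ return edges $(t,s)$ of cost $-\Gamma$. If $G+U$ has no negative cycle, as is the case with zero costs, then Lemma~\ref{lem:circ} applies. By the augmenting step of Lemma~\ref{lem:price}, an optimal circulation carries a cheapest flow of value $\min(k,\lambda')$. This takes $f+k$ updates. So the value is found in $\Ot((f+k)^2k^2+(f+k)^\omega)$ time and $O((kn)^2)$ space, and the cost with an extra factor $Wkn$ in both.
\end{remark}

\end{document}
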